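\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Qfrak}{\mathfrak{Q}}
\newcommand{\Ecal}{\mathscr{E}}
\newcommand{\Lcal}{\mathscr{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}

\begin{document}
\title{A short proof of undecidability for rational points with height conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{Primary: 11U05; Secondary: 11G05, 11G50}
\keywords{Hilbert's tenth problem, heights, elliptic curves, interpretations}

\begin{abstract} Garcia-Fritz, Pasten, and Vidaux proved that the semiring of natural numbers has a positive existential interpretation in the field $\Q$ with height comparisons. We give a short proof of their theorem: on the multiples $aQ,bQ,cQ$ of a suitable point of an elliptic curve, one comparison of heights is exactly equivalent to $ab\le c$. A separate short argument shows that comparing the heights of single rational numbers, rather than tuples, is already enough.
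\end{abstract}

\maketitle

\section{Introduction}

\subsection{Hilbert's tenth problem} By the theorem of Davis, Putnam, Robinson, and Matiyasevich \cite{DPR,Mat}, no algorithm decides whether a polynomial equation has a solution in $\N=\{0,1,2,\dots\}$. In 2023, Garcia-Fritz, Pasten, and Vidaux \cite{GFPV} transferred this result to equations over $\Q$ whose solutions must also satisfy inequalities between heights. Such conditions arise in effective forms of the Mordell conjecture.

Since then, a negative solution of Hilbert's tenth problem over $\Q$ itself has been announced \cite{OpenAI}, followed by Diophantine definitions of $\Z$ in $\Q$; see \cite{BB,KPV} and the references there. These definitions imply the theorems below, but they lie much deeper. For instance, Bhargava and Burungale \cite{BB} use the Green--Tao theorem, the Tian--Yuan--Zhang criterion, and bounds for Faltings heights, while the short argument of \cite{KPV} assumes three conjectures. None of this work is used here. Our purpose is to show how little the theorem of \cite{GFPV} requires.

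\subsection{Heights} If $q_1,\dots,q_m\in\Q$ have least common denominator $d\ge1$, put
$$
h_m(q_1,\dots,q_m)=\log\max\{d,|dq_1|,\dots,|dq_m|\},
$$
and write $h=h_1$. For ${\bf x}\in\Q^m$ and ${\bf y}\in\Q^n$, let $H_{m,n}({\bf x},{\bf y})$ mean that $h_m({\bf x})\le h_n({\bf y})$. Following \cite{GFPV}, we write $\Lcal_h$ for the language $\{0,1,+,\times,=\}\cup\{H_{m,n}:m,n\ge1\}$ and $\Qfrak$ for $\Q$ viewed as an $\Lcal_h$-structure.

\subsection{Undecidability} We prove the two main results of \cite{GFPV}, including the refinement that tuples of length at most $3$ suffice.

\begin{theorem}[Interpretability]\label{ThmMain1} The semiring $(\N;0,1,+,\times,=)$ is positive existentially interpretable in $\Qfrak$, by formulas in which the only height relation is $H_{3,3}$.
\end{theorem}

\begin{theorem}[Undecidability]\label{ThmMain2} The structure $\Qfrak$ has undecidable positive existential theory. No algorithm decides whether a finite system of polynomial equations and conditions $H_{m,n}$ has a solution in $\Q$.
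\end{theorem}

We represent an integer $n$ by the point $nQ$ on an elliptic curve of rank one, so that addition is the group law. The height of $nQ$ is $Dn^2$ up to a bounded error, and $D$ can be made as large as we like. Now
\begin{equation}\label{EqnKey}
\bigl((a-b)^2+(2c+1)^2\bigr)-\bigl((a+b)^2+(2c)^2\bigr)=4(c-ab)+1.
\end{equation}
The right side is odd, hence never zero, so its sign survives when the four squares are replaced by heights. That sign tells whether $ab\le c$, and this one relation defines both $\N$ and multiplication.

Representing integers by multiples of a point goes back to Denef \cite{Denef}, and Pheidas \cite{Pheidas} pursued it over $\Q$. From \cite{GFPV} we take the curve, the passage to a large multiple of its generator, and the use of Lemma \ref{LemmaSum} to add heights. In that paper, however, $n$ is represented by rational numbers of height close to $nD$. This calls for definitions of approximate and strict height comparisons, Lagrange's four squares theorem, an auxiliary structure of consecutive squares, and an error analysis for each symbol of that structure. All of these steps disappear here.

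Closest to our key lemma is recent work of Cantone and Omodeo \cite[Section 7.1]{CO} on the single-fold conjecture. The idea of multiplying indices by polarizing the quadratic term of the height already appears there. They code points by natural numbers, with access to reduced numerators and denominators, and they absorb the error in a window of tolerance. The language $\Lcal_h$ has no symbol for such a window; constructing one is the purpose of \cite[Section 3.3]{GFPV}. Our observation is that \eqref{EqnKey} makes it unnecessary.

The proofs of Theorems \ref{ThmMain1} and \ref{ThmMain2} are complete at the end of Section \ref{SecMain}. In Section \ref{SecSingle} we use a curve of rank two to obtain the following sharpening of \cite{GFPV}.

\begin{theorem}[Heights of single numbers]\label{ThmMain3} Theorem \ref{ThmMain1} remains true with $H_{1,1}$ in place of $H_{3,3}$.
\end{theorem}

\section{Background}

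\subsection{Interpretations} Throughout, \emph{definable} means definable in $\Qfrak$ by a positive existential formula, and \emph{Diophantine} means that the formula needs no height relation. We may use subtraction and rational constants, since they are removed by rearranging equations and clearing denominators. We may also use $u\ne v$, which is equivalent to $\exists w\,(uw=vw+1)$.

A positive existential interpretation of $\N$ in $\Qfrak$ is a surjection $\theta:X\to\N$ from a definable set $X\subseteq\Q^r$, such that the preimages of $0$, of $1$, of equality, and of the graphs of $+$ and $\times$ are definable.

\subsection{Elliptic curves} Let $\Ecal$ be the elliptic curve $y^2=x^3+B$, where $B$ is a nonzero integer. We represent its neutral element $O$ by the pair $(0,0)$, which does not satisfy the equation. Thus $\Ecal(\Q)$ is a subset of $\Q^2$, and every $U\in\Ecal(\Q)$ has a first coordinate $x(U)\in\Q$. The following is \cite[Theorem VIII.9.3]{Silverman}, with $\hat h$ equal to twice the function used there.

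\begin{proposition}[The canonical height]\label{PropHeight} There are a real-valued quadratic form $\hat h$ on the group $\Ecal(\Q)$, positive at every point of infinite order, and a constant $\kappa>0$ such that
$$
|h(x(U))-\hat h(U)|\le\kappa\quad\mbox{for all }U\in\Ecal(\Q).
$$
\end{proposition}

\section{Preliminary results}

Both lemmas of this section are classical.

\begin{lemma}[The group law]\label{LemmaGroup} The set $\Ecal(\Q)$ and the graphs of its addition and negation are Diophantine. Hence so is the subgroup $N\Ecal(\Q)$, for each fixed $N\ge1$.
\end{lemma}
\begin{proof} The set is defined by $y^2=x^3+B\,\vee\,x=y=0$, and negation is $(x,y)\mapsto(x,-y)$. Addition splits into finitely many cases: a summand equal to $O$, opposite summands, a tangent, or a chord \cite[III.2.3]{Silverman}. Each case is described by polynomial equations and inequations, and in each the sum is given by rational functions. Finally, $N\Ecal(\Q)$ is the image of $U\mapsto U+\cdots+U$.
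\end{proof}

\begin{lemma}[Sum of heights]\label{LemmaSum} For $u,v\in\Q$ we have $h_3(u,v,uv)=h(u)+h(v)$.
\end{lemma}
\begin{proof} Write $u=a/b$ and $v=c/d$ in lowest terms, with $b,d\ge1$. The entries of
$$
bd\cdot(1,u,v,uv)=(bd,ad,bc,ac)
$$
have greatest common divisor $\gcd(d,c)=1$, so $bd$ is the least common denominator. Their largest absolute value is $\max\{|a|,b\}\cdot\max\{|c|,d\}$.
\end{proof}

\section{Interpretation of the integers}\label{SecMain}

\subsection{An elliptic curve} Take $\Ecal:y^2=x^3+2$. Its group of rational points is infinite cyclic, generated by $P=(-1,1)$ \cite[curve 1728.n4]{LMFDB}. Fix an integer $N\ge1$ so large that $D:=N^2\hat h(P)>4\kappa$, and put $Q=NP$. The group $\Gamma=\Z Q=N\Ecal(\Q)$ is Diophantine by Lemma \ref{LemmaGroup}.

For $U,V\in\Gamma$ let $s(U,V)=\bigl(x(U),\,x(V),\,x(U)x(V)\bigr)\in\Q^3$. Since $\hat h(nQ)=Dn^2$, Lemma \ref{LemmaSum} and Proposition \ref{PropHeight} give
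\begin{equation}\label{EqnError}
\bigl|h_3(s(mQ,nQ))-D(m^2+n^2)\bigr|\le2\kappa\quad\mbox{for all }m,n\in\Z.
\end{equation}

\subsection{One height comparison} By Lemma \ref{LemmaGroup}, the following relation is definable:
$$
M(U,V,W):\quad (U,V,W\in\Gamma)\ \wedge\ H_{3,3}\bigl(s(U+V,\,2W),\ s(U-V,\,2W+Q)\bigr).
$$

\begin{lemma}[Comparing a product with an integer]\label{LemmaKey} For all $a,b,c\in\Z$, the relation $M(aQ,bQ,cQ)$ holds if and only if $ab\le c$.
\end{lemma}
\begin{proof} The relation says that the number
$$
\Delta=h_3\bigl(s((a-b)Q,(2c+1)Q)\bigr)-h_3\bigl(s((a+b)Q,2cQ)\bigr)
$$
is nonnegative. By \eqref{EqnError} and \eqref{EqnKey},
$$
\bigl|\Delta-D\bigl(4(c-ab)+1\bigr)\bigr|\le4\kappa<D.
$$
If $ab\le c$, then $4(c-ab)+1\ge1$ and $\Delta>0$. Otherwise $4(c-ab)+1\le-3$ and $\Delta<0$.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{ThmMain1}] By Lemma \ref{LemmaKey}, the formula $M(O,O,W)$ defines $X=\{nQ:n\in\N\}\subseteq\Q^2$. Let $\theta:X\to\N$ be the bijection $nQ\mapsto n$. Under $\theta$, the symbols $0$, $1$, $=$, $+$ correspond to $O$, $Q$, equality, and the group law, all of which are Diophantine. Finally, $ab=c$ holds exactly when $ab\le c$ and $(-a)b\le-c$. So multiplication is defined on $X^3$ by
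\[
M(U,V,W)\wedge M(-U,V,-W).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain2}] Using extra unknowns, rewrite a given polynomial equation over $\N$ as a system of conditions of the forms $u=0$, $u=1$, $u+v=w$, and $uv=w$. Let the unknowns range over $X$, and replace each condition by its fixed defining formula. This algorithm produces a positive existential $\Lcal_h$-sentence that is true in $\Qfrak$ exactly when the equation is solvable in $\N$. The first assertion follows from \cite{DPR,Mat}. So does the second, since a positive existential sentence can be effectively rewritten to say that one of finitely many systems has a solution.
\end{proof}

\section{Heights of single numbers}\label{SecSingle}

\subsection{A curve of rank two} Now take $\Ecal:y^2=x^3+17$, for which $\Ecal(\Q)\simeq\Z^2$ \cite[Example III.2.4]{Silverman}, and let $\hat h$ and $\kappa$ refer to this curve. There is a positive definite inner product on the plane $\Ecal(\Q)\otimes\R$ with $\langle U,U\rangle=\hat h(U)$ for $U\in\Ecal(\Q)$ \cite[Proposition VIII.9.6]{Silverman}. A lattice has a shortest nonzero vector, so we can fix $N\ge1$ such that the Diophantine group $\Gamma=N\Ecal(\Q)$ satisfies
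$$
\hat h(U)>2\kappa\quad\mbox{for all }U\in\Gamma-\{O\}.
$$

\subsection{Half-planes and lines} For each $k\ge1$, consider the definable relation on $\Gamma^k$ given by
$$
\Pi(U_1,\dots,U_k):\quad\exists V\in\Gamma,\ \bigwedge_{i=1}^k\Bigl(U_i\ne O\ \wedge\ H_{1,1}\bigl(x(V-U_i),x(V)\bigr)\Bigr).
$$

\begin{lemma}[Half-planes]\label{LemmaHalf} The relation $\Pi(U_1,\dots,U_k)$ holds if and only if some linear form on $\Gamma\otimes\R$ is positive at every $U_i$.
\end{lemma}
\begin{proof} By Proposition \ref{PropHeight}, the number $h(x(V))-h(x(V-U_i))$ differs by at most $2\kappa$ from
$$
\hat h(V)-\hat h(V-U_i)=2\langle U_i,V\rangle-\hat h(U_i).
$$
If $V$ is a witness for $\Pi$, then $2\langle U_i,V\rangle\ge\hat h(U_i)-2\kappa>0$ for all $i$, so the form $\langle\,\cdot\,,V\rangle$ works.

Conversely, suppose that a form as in the statement exists. Then no $U_i$ is $O$, and the vectors $V\in\Gamma\otimes\R$ with all $\langle U_i,V\rangle>0$ make up a nonempty open cone. This cone meets $\Gamma\otimes\Q$, so it contains some $V\in\Gamma$. After replacing $V$ by a large multiple we have $2\langle U_i,V\rangle\ge\hat h(U_i)+2\kappa$ for all $i$, and then $V$ is a witness for $\Pi$.
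\end{proof}

\begin{lemma}[Lines]\label{LemmaLine} Let $U,T$ be a $\Z$-basis of $\Gamma$ and let $W\in\Gamma$. Then $W\in\Z U$ if and only if
$$
\Pi(T+W,\,T-W,\,U)\ \wedge\ \Pi(T+W,\,T-W,\,-U).
$$
\end{lemma}
\begin{proof} Write $W=mU+nT$ and use Lemma \ref{LemmaHalf}. If $n=0$, take the two linear forms with value $|m|+1$ at $T$ and value $\pm1$ at $U$. Conversely, suppose that two forms are positive at both points $T\pm W$ and have opposite signs at $U$. Some combination $\ell$ of them with positive coefficients vanishes at $U$. Then $(1\pm n)\ell(T)=\ell(T\pm W)>0$ for both signs, which forces $n=0$.
\end{proof}

\subsection{Multiplication} It remains to recover products from proportionality in $\Z^2$. This step is in the spirit of the rank two method of Kim and Roush \cite{KR}.

\begin{proof}[Proof of Theorem \ref{ThmMain3}] Fix a $\Z$-basis $P,Q$ of $\Gamma$. Lemma \ref{LemmaLine} with $(U,T)=(Q,P)$ defines $\Z Q$. By Lemma \ref{LemmaHalf}, the set $X=\{nQ:n\in\N\}$ consists of the $W\in\Z Q$ satisfying $\Pi(Q,W+Q)$. Put $\theta(nQ)=n$ as before; only multiplication needs an argument.

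For every $A\in\Z Q$, the pair $P+A,Q$ is a basis of $\Gamma$. Hence Lemma \ref{LemmaLine} defines the condition $W\in\Z(P+A)$ by one formula in $W\in\Gamma$ and $A\in\Z Q$. The following is therefore a definable relation between the points $aQ,bQ,cQ$:
$$
\exists W\in\Z P,\quad\bigl(W+bQ\in\Z(P+Q)\bigr)\ \wedge\ \bigl(W+cQ\in\Z(P+aQ)\bigr).
$$
The first condition says that $W=bP$, and the second then says that $c=ab$. The only height relation used is $H_{1,1}$.
\end{proof}

\end{document}
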